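\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\val}{\mathrm{val}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Fair Leader Election from Commitments\\ Takes Logarithmically Many Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knockout tournament of coin tosses, built from commitments, elects one of $n$ players in $O(\log n)$ rounds. It gives an honest player a $1/n$ chance even if everybody else colludes. Could a cleverer use of commitments be faster? What if a smaller chance is acceptable? The known lower bounds apply only to protocols that open their commitments immediately, and for approximate fairness they stop at $\Omega(\log n/\log\log n)$. We remove both limitations. With ideal commitments and a computationally unbounded coalition, every protocol that guarantees each honest player a chance of $1/\mathrm{poly}(n)$ takes $\Omega(\log n)$ rounds. This holds for every schedule of openings, and even with private channels and ideal zero-knowledge proofs. We also determine what shorter protocols can achieve. For $r$ up to a small constant times $\log n$, the best guarantee in $r$ rounds is $\exp(-\Theta(r\,n^{1/(2r-1)}))$, up to a logarithmic factor in the exponent.
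\end{abstract}

\section{Introduction}\label{s:intro}

A group of strangers must choose one of their number to collect a prize, or to propose the next block of a blockchain. Everyone wants to be chosen, and there is no trusted source of randomness. Cleve~\cite{Cleve} showed that without an honest majority even a single unbiased coin is out of reach, because a player who dislikes the emerging outcome can walk away. But an election needs less than an unbiased coin. It is enough that no coalition can \emph{lower} an honest player's chance of winning. This requirement is called \emph{maximin fairness}, and it is one of the notions of game-theoretic fairness studied by Chung, Chan, Wen, and Shi~\cite{CCWS}.

For two players, Blum's coin toss~\cite{Blum} does the job. Each player commits to a random bit, both open, and the exclusive-or names the winner. A player who refuses to open loses. We call this procedure a \emph{duel}. This paper is about the number of rounds needed when there are many players and any one of them may be the only honest one.

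\subsection{The Tournament and Its Alternatives}

The standard solution for $n$ players is a knockout tournament of duels. It underlies the lotteries of Miller and Bentov~\cite{MB} and of Bartoletti and Zunino~\cite{BZ}, as well as recent weighted designs~\cite{LCP}. It takes about $\log n$ rounds and is \emph{perfectly} fair: an honest player wins with probability at least $1/n$ against all the others combined. {\em Is the logarithm necessary?}

Faster protocols exist when many players are honest and fairness is approximate. Chung et al.~\cite{CCWS} achieve $O(\log\log n)$ rounds. Komargodski, Matsuo, Shi, and Wu~\cite{KMSW} achieve $O(\log^* n)$ rounds, with a $1-o(1)$ fraction of the fair share, against coalitions of size $(1-o(1))n$. Neither result protects a lone honest player.

The known lower bounds concern \emph{commit-and-reveal} protocols. These proceed in phases, and every commitment made in a phase is opened at the end of that phase. For this class, Chung et al.~\cite{CCWS} proved that perfect fairness requires $\Omega(\log n)$ rounds. Klein, Komargodski, and Zhu~\cite{KKZ} extended that bound to coalitions of size $n^{\varepsilon}$. They also proved that approximate fairness against very large coalitions requires $\Omega(\log n/\log\log n)$ rounds.

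\subsection{Two Ways Around the Known Bounds}

These results leave a designer two ways to try to beat the tournament.
\begin{itemize}
\item {\em Delayed openings.} A player can keep a committed value secret while the others toss coins, and later open it or prove something about it. The fast protocols of \cite{CCWS,KMSW} rely on such secrets, in the form of hidden ``virtual identities.'' The lower bounds above do not apply to protocols of this kind, even perfectly fair ones.
\item {\em Weaker guarantees.} An honest player might accept a chance of $0.99/n$, or even $1/n^{10}$. Even for commit-and-reveal protocols, the bounds above allow such a concession to save a factor of $\log\log n$.
\end{itemize}
The first option changes the problem substantially. In a commit-and-reveal protocol, the coalition starts each phase with a free choice of secrets. With delayed openings it may be bound to secrets that it chose long before it could know which ones would be useful.

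\subsection{Our Results}

We work with ideal commitments and allow the coalition unlimited computation. Section~\ref{ss:scope} describes exactly which protocols this covers. Our main result is that neither option, nor the two together, saves more than a constant factor.
\begin{enumerate}
\item[(1)] Every protocol that guarantees each honest player a chance of $n^{-O(1)}$ against the other $n-1$ players takes $\Omega(\log n)$ rounds (Theorem~\ref{thm:main} and Corollary~\ref{cor:log}).
\end{enumerate}
Thus the tournament is asymptotically optimal. To our knowledge, this is the first logarithmic lower bound for unrestricted openings, even under perfect fairness. It is also the first for approximate fairness, even for commit-and-reveal protocols. The bound degrades gradually as more players are honest:
\begin{enumerate}
\item[(2)] Guaranteeing a constant fraction of the fair share whenever $k$ players are honest takes $\Omega(\log(n/k))$ rounds (Corollary~\ref{cor:many}).\footnote{This says nothing about small coalitions, so it does not subsume the bound of \cite{KKZ} for perfect fairness against $n^{\varepsilon}$ colluders.}
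\end{enumerate}

What can be guaranteed when there is no time for a tournament? Write $\beta=n^{1/(2r-1)}$.
\begin{enumerate}
\item[(3)] If $\beta$ exceeds an absolute constant, then in every $r$-round protocol some honest player can be held to a chance of $2^{-\Omega(r\beta)}$ (Corollary~\ref{cor:tradeoff}).
\item[(4)] There is an $r$-round protocol, using delayed openings, that guarantees every honest player a chance of $2^{-O(r\beta\log\beta)}$ in the same range (Theorem~\ref{thm:protocol}).
\end{enumerate}

The lower bound is proved by induction from the last round to the first. Because the coalition cannot replace its secrets, we track how \emph{likely} it is that random secrets allow an attack. With $N$ players left, we show that this probability is at least $2^{-N}$. That is small, but one round earlier the coalition can choose among exponentially many subsets of its members to keep in the game, and this choice makes up for it.

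We make the last step precise with the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, in the way that Mossel, Niles-Weed, Sun, and Zadik~\cite{MNSZ} use it to prove the spread lemma of \cite{ALWZ,FKNP}. We then apply it repeatedly, each time concentrating on the honest messages that have survived so far. This reweighting is the idea behind boosting~\cite{FS} and behind the greedy construction of small dominating sets in tournament graphs~\cite{Erdos}. All proofs are self-contained, and we have not optimized constants.

\section{Model}\label{s:model}

\subsection{Protocols}\label{ss:protocols}

We write $[n]=\{1,\ldots,n\}$, and $\log$ is the logarithm to base~2. If $x$ is a tuple indexed by players, then $x_R$ is its restriction to the set $R$.

In an \emph{$r$-round protocol}, each player $j\in[n]$ has a private random \emph{tape} $x_j$. It is drawn from a distribution $\mu_j$ with full support on a finite set, independently of the other tapes. A \emph{history} of length $t$ is a sequence
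\[
h=\big((R_1,z^1),\ldots,(R_t,z^t)\big),\qquad [n]=R_0\supseteq R_1\supseteq\cdots\supseteq R_t,
\]
where $R_u$ is the set of players who spoke in round $u$ and $z^u$ lists their messages. The players in $\act(h)=R_t$ are \emph{active}. The others have aborted and stay silent. The protocol specifies:
\begin{itemize}
\item for each history $h$ of length less than $r$, the message $M_j(h,x_j)$ that an active player $j$ with tape $x_j$ is to send next; and
\item for each history $h$ of length $r$, a winner $W(h)\in[n]\cup\{\bot\}$, where $\bot$ means that nobody is elected.
\end{itemize}
These functions are arbitrary, and there is no limit on the lengths of tapes or messages.

\subsection{Attacks and Guarantees}\label{ss:attacks}

Our lower bounds use only two kinds of misbehavior. In an \emph{attack on player $i$}, player $i$ is honest and the other players act jointly as follows.
\begin{enumerate}
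\item[A1.] \textbf{Choice of tapes}: Before the first round, and without seeing $x_i$, they fix their own tapes to any values they like.
\item[A2.] \textbf{Aborts}: In each round, after seeing the message of $i$, they decide which of their active members abort. The rest send the messages prescribed by their tapes.
\end{enumerate}
The \emph{guarantee} $\val_i$ is the minimum, over attacks on $i$, of the probability that $i$ wins. Perfect fairness requires $\val_i\ge 1/n$ for every $i$. Approximate fairness requires $\val_i\ge(1-\varepsilon)/n$. Restricting the coalition to A1 and A2 only strengthens a lower bound on rounds. For the protocol in Section~\ref{ss:protocol} we allow arbitrary deviations.

\subsection{Examples}\label{ss:examples}

The first two examples show the roles of A1 and A2.

\begin{example}[Highest score]
Each player announces a random score from a finite range. The highest score wins, with ties going to the smaller index. Aborting never helps the coalition. But it can choose the largest possible score for player~1, so $\val_i=0$ for all $i>1$.
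\end{example}

\begin{example}[Modular sum]
Each player announces a uniform element of $\mathbb{Z}_{n!}$. The sum modulo $|R_1|$ selects a member of $R_1$. Choosing tapes does not help by itself. But if $n\ge3$, the coalition can prepare one member who beats $i$ head-to-head when $x_i$ is even, and another who does so when $x_i$ is odd. It lets only the right one speak, so $\val_i=0$.
\end{example}

\begin{example}[All-pairs duels]\label{ex:pairs}
All pairs of players duel in a single round, and a player who wins all its duels is elected. Here $\val_i\ge 2^{-(n-1)}$. Using this rule at every node of a tree of depth $r$ and arity $d$ serves $d^r$ players with guarantee $2^{-r(d-1)}$. The case $d=2$ is the tournament.
\end{example}

\subsection{What the Model Covers}\label{ss:scope}

Consider a synchronous protocol in which players toss private coins and may use broadcast, pairwise private channels, ideal commitments, and ideal zero-knowledge proofs about their own committed values. The winner is determined by the broadcast messages. As usual, the coalition is \emph{rushing}: in each round it hears the honest players before it speaks.

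Such a protocol fits Section~\ref{ss:protocols}. Let $x_j$ consist of all the coins of player $j$, and let $M_j(h,x_j)$ record everything that $j$ causes other players to receive in the next round. This includes its broadcast and private messages, notices that it has committed, values that it opens, and statements that it proves. All of these are determined by $x_j$ and by what $j$ has received. In an attack on $i$, every message is sent or received by a member of the coalition, so the coalition knows the whole history. Hence A1 and A2 are legal deviations, whatever the schedule of openings.

We do not count a preliminary round in which each player merely makes a fixed list of commitments. Our attacks let everybody complete such a round, and it then carries no information.

The model does not cover trusted randomness, or primitives such as oblivious transfer that combine the secret inputs of different players. Also, the attacks we construct are not computationally efficient. Our bounds therefore do not apply to protocols that exploit limits on the coalition's running time, as timed commitments do~\cite{BN}.

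\section{A Lower Bound for Arbitrary Protocols}\label{s:lower}

Our main theorem bounds the guarantees in every protocol. It has a free parameter $s$, which we choose differently in different applications.

\begin{theorem}[Impossibility of Fast Fair Elections]\label{thm:main}
Let $r\ge1$, and let $s\ge1$ be real. In every $r$-round protocol for $n$ players, at least half of the players $i$ satisfy
\[
\val_i\le\left(\frac{2^{38r}\,s^{2r-1}}{n}\right)^{s}.
\]
\end{theorem}

\begin{corollary}[Optimality of the Tournament]\label{cor:log}
Let $c\ge1$. If an $r$-round protocol has $\val_i\ge n^{-c}$ for every player $i$, then
\[
r\ge\frac{\log n}{80+4\log c}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $s=2c$ gives $n^{-1/2}\le 2^{38r}(2c)^{2r}/n$. Taking logarithms gives $\frac12\log n\le r(40+2\log c)$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. Fix the protocol and the number $s$.

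\subsection{Continuation Values}\label{ss:values}

A tape of player $j$ is \emph{consistent} with a history $h$ if it prescribes the messages that $j$ sent in $h$. We consider only histories in which some player is active and every active player has a consistent tape. For $j\in\act(h)$, let $\mu_j^h$ be $\mu_j$ conditioned on consistency with $h$. Let $\mu^h$ be the product of these distributions. In connection with $h$, the symbol $x$ denotes a tuple of consistent tapes for the active players.

Suppose $h$ has length less than $r$ and $\emptyset\ne R\subseteq\act(h)$. We write $h[R,x_R]$ for the one-round extension of $h$ in which exactly the players of $R$ speak, and they follow the tapes $x_R$.

For $i\in\act(h)$ we define a value $V_i(h,x)\in[0,1]$ by backward induction. If $h$ has length $r$, then $V_i(h,x)$ is $1$ if $W(h)=i$ and $0$ otherwise. If $h$ is shorter, put
\[
U_i^h(R,x_R)=V_i\big(h[R,x_R],\,x_R\big)\qquad\text{for } i\in R\subseteq\act(h),
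\]
and
\begin{equation}\label{eq:value}
V_i(h,x)=\mathop{\E}_{y\sim\mu_i^h}\Big[\min_{R:\ i\in R\subseteq\act(h)}U_i^h\big(R,(y,x_{R\setminus\{i\}})\big)\Big].
\end{equation}
Here $(y,x_{R\setminus\{i\}})$ gives tape $y$ to player $i$ and keeps the other tapes.

\begin{lemma}\label{lem:values}
\begin{enumerate}
\item[(a)] $U_i^h(R,x_R)$ depends on $x_i$ only through the message $M_i(h,x_i)$.
\item[(b)] $\val_i\le V_i(\emptyset,x)$ for every $x$, where $\emptyset$ is the empty history.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $V_i(h',x)$ does not depend on $x_i$ for any history $h'$. The extension $h[R,x_R]$ depends on $x_i$ only through $M_i(h,x_i)$. This proves~(a).

For (b), let the coalition use the tapes $x_j$, $j\ne i$, and in each round let it keep a set $R$ that attains the minimum in~\eqref{eq:value}. By~(a), it can find such a set from the message of $i$ alone. Its choices depend only on its own tapes and the messages it has seen. So, conditioned on reaching a history $h$, the tape of $i$ has distribution $\mu_i^h$. By backward induction, $i$ then wins with conditional probability $V_i(h,x_{\act(h)})$.
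\end{proof}

The following property is our inductive hypothesis. Let $a\ge1$. A history $h$ with $N$ active players is \emph{$a$-vulnerable} if
\[
\Pr_{x\sim\mu^h}\Big[\text{at least $N/2$ active players $i$ have } V_i(h,x)\le(a/N)^s\Big]\ \ge\ 2^{-N}.
\]
Every history of length $r$ is $2$-vulnerable. Indeed, if $N\ge2$ then at least $N-1\ge N/2$ active players have value $0$, and if $N=1$ then $(2/N)^s\ge1$.

\subsection{A Planting Lemma}\label{ss:plant}

Vulnerability says that, for rare tapes, many members of a group can be attacked by the rest of the group. That is not directly useful one round earlier, because the victim's message is random and the coalition must fix its tapes before seeing it. We need a single group, with fixed tapes, that can attack a typical \emph{outsider}. The next lemma provides one, at the cost of a constant factor in the size of the group.

The lemma does not refer to protocols. Let $m\ge1$ be an integer and $J$ a finite set. For each $j\in J$, let $\nu_j$ be a distribution on a finite set of tapes, and write $\nu_R=\prod_{j\in R}\nu_j$. Suppose that for each $m$-element set $R\subseteq J$ and each $x_R$ we are given a subset $B(R,x_R)\subseteq R$, whose members we call \emph{beaten}. For $S\subseteq J$, tapes $x_S$, and $j\in J\setminus S$, define
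\[
\gamma_j(S,x_S)=\Pr_{x_j\sim\nu_j}\big[\,j\in B(R,x_R)\text{ for some $m$-element set } R\subseteq S\cup\{j\}\,\big].
\]

\begin{lemma}[From Members to Outsiders]\label{lem:plant}
Suppose that $|J|\ge256m$, and that every $m$-element set $R\subseteq J$ satisfies
\[
\Pr_{x_R\sim\nu_R}\big[\,|B(R,x_R)|\ge m/2\,\big]\ge2^{-m}.
\]
Then there is a set $S\subseteq J$ of size $128m-1$ such that
\[
\Pr_{x_S\sim\nu_S}\Big[\sum_{j\in J\setminus S}\gamma_j(S,x_S)\ge\frac{|J|}{1024}\Big]\ge2^{-m-9}.
\]
\end{lemma}

\begin{proof}
Call $(R,x_R)$ \emph{good} if $|B(R,x_R)|\ge m/2$, and let $\pi_R\ge2^{-m}$ be the probability of this event under $\nu_R$. Consider the following experiment.
\begin{enumerate}
\item Choose a uniformly random set $P\subseteq J$ of size $128m$, and a uniformly random set $R_0\subseteq P$ of size $m$.
\item Draw $x_{R_0}$ from $\nu_{R_0}$ conditioned on being good. Independently draw $x_j\sim\nu_j$ for each $j\in P\setminus R_0$.
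\item Choose $j^*$ uniformly from $P\setminus R_0$, and put $S=P\setminus\{j^*\}$.
\end{enumerate}
Let $K=K(P,x_P)$ be the union of the sets $B(R,x_R)$ over all $m$-element sets $R\subseteq P$.

We first show that $|K|>2m$ with probability at least $1/2$. Fix $P$. The distribution of $x_P$ in the experiment has density
\[
Z(x_P)=\mathop{\E}_{R}\left[\frac{\mathbf{1}[(R,x_R)\text{ is good}]}{\pi_R}\right]\le2^m\,\Pr_R\big[(R,x_R)\text{ is good}\big]
\]
with respect to $\nu_P$, where $R$ is a uniformly random $m$-element subset of $P$. Suppose that $x_P$ has $|K|\le2m$. A good $R$ contains at least $\lceil m/2\rceil$ members of $K$. List the elements of $R$ in random order. Any $\lceil m/2\rceil$ specified positions all lie in $K$ with probability at most $(|K|/|P|)^{\lceil m/2\rceil}\le64^{-m/2}=8^{-m}$. There are at most $2^m$ ways to specify the positions. Hence $Z(x_P)\le2^m\cdot2^m\cdot8^{-m}\le1/2$. Integrating against $\nu_P$ shows that $|K|\le2m$ has probability at most $1/2$ in the experiment.

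When $|K|>2m$, more than $m$ of the $127m$ members of $P\setminus R_0$ belong to $K$. Therefore
\[
\Pr[j^*\in K]\ge\frac12\cdot\frac1{127}\ge\frac1{256}.
\]

Now condition instead on $R_0$, $S$, and $x_S$. Then $j^*$ is uniform in $J\setminus S$, and its tape has distribution $\nu_{j^*}$. So the conditional probability that $j^*\in K$ is
\[
g(S,x_S)=\frac1{|J\setminus S|}\sum_{j\in J\setminus S}\gamma_j(S,x_S).
\]
Since $0\le g\le1$ and $\E[g]\ge1/256$, we have $\Pr[g\ge1/512]\ge1/512$. Fix $R_0$ and $S$ for which this last inequality holds conditionally. Given $R_0$ and $S$, the density of $x_S$ with respect to $\nu_S$ is at most $1/\pi_{R_0}\le2^m$. So $g(S,x_S)\ge1/512$ has probability at least $2^{-m-9}$ under $\nu_S$. As $|J\setminus S|\ge|J|/2$, the lemma follows.
\end{proof}

\subsection{Going Back One Round}\label{ss:round}

Lemma~\ref{lem:plant} handles a constant fraction of the honest messages, and we need to handle nearly all of them. Repeating it until only a $1/\mathrm{poly}(n)$ fraction survived would cost a polylogarithmic factor in every round, and would give only $\Omega(\log n/\log\log n)$ rounds.

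We avoid this loss by using groups of many sizes. A large group lowers the victim's value a great deal, but the coalition can afford only a few large groups. If these all fail, it falls back on smaller groups. They do less damage, but there can be more of them, so they fail less often.

\begin{lemma}[Inductive Step]\label{lem:round}
Let $h$ be a history of length less than $r$ with $N$ active players. Suppose that every one-round extension of $h$ is $a$-vulnerable, where $a\ge1$. Let $0<\lambda\le2^{-35}/s$. Then
\[
\Pr_{x\sim\mu^h}\left[\text{at least $N/2$ active players $i$ have } V_i(h,x)\le\Big(\frac{4a}{\lambda N}\Big)^{s}\right]\ \ge\ 2^{-2^{33}\lambda s^2N}.
\]
\end{lemma}

\begin{proof}
We write $U_i$ for $U_i^h$. For integers $\ell\ge1$, called \emph{levels}, set
\[
\theta_\ell=\Big(\frac{a\,2^\ell}{\lambda N}\Big)^{s},\qquad
m_\ell=\lceil\lambda N2^{-\ell}\rceil,\qquad
b_\ell=2s\ell,\qquad
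\delta_\ell=\frac1{8\ell^2}.
\]
Let $L$ be the first level with $\theta_L\ge1$. For $\ell<L$ we have $\lambda N2^{-\ell}>a\ge1$, and so
\begin{equation}\label{eq:params}
m_\ell\le2\lambda N2^{-\ell},\qquad (a/m_\ell)^s\le\theta_\ell,\qquad 256\,m_\ell\le\delta_\ell N.
\end{equation}
The third inequality follows from the first, because $\lambda\le2^{-35}$ and $\ell^22^{-\ell}\le2$.

\medskip\noindent\emph{The process.}
We reveal the coordinates of $x\sim\mu^h$ one group at a time. Let $D$ be the set of players whose tapes have been revealed, initially empty. For an active player $j\notin D$, say that a consistent tape $y$ \emph{survives at level $\ell$} if
\[
U_j\big(R,(y,x_{R\setminus\{j\}})\big)>\theta_\ell\qquad\text{for every $R$ with } j\in R\subseteq D\cup\{j\}.
\]
Let $p_j^\ell$ be the probability under $\mu_j^h$ of the tapes that survive at level $\ell$. It can only decrease as $D$ grows. Call $j$ \emph{unfinished at level $\ell$} if $j\notin D$ and $p_j^\ell>2^{-b_\ell}$.

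We treat the levels $\ell=1,\ldots,L-1$ in turn. At level $\ell$, we repeat the following step as long as the set $J$ of players unfinished at that level has size at least $\delta_\ell N$. Write $m=m_\ell$.

For $j\in J$, let $\nu_j$ be $\mu_j^h$ conditioned on surviving at level $\ell$. For each $m$-element set $R\subseteq J$, let
\[
B(R,x_R)=\{j\in R: U_j(R,x_R)\le\theta_\ell\}.
\]
We check the hypotheses of Lemma~\ref{lem:plant}. By~\eqref{eq:params}, $|J|\ge256m$. By Lemma~\ref{lem:values}(a), whether a tape of $j$ survives depends only on the next message that it prescribes. So if we draw $x_R\sim\nu_R$ and condition on the next messages of the players in $R$, then $x_R$ has distribution exactly $\mu^{h'}$, where $h'=h[R,x_R]$. The history $h'$ is $a$-vulnerable and has $m$ active players, and $(a/m)^s\le\theta_\ell$. Hence $|B(R,x_R)|\ge m/2$ with conditional probability at least $2^{-m}$, whatever the messages are.

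Take the set $S\subseteq J$ given by Lemma~\ref{lem:plant}, reveal $x_S$, and add $S$ to $D$. The step \emph{succeeds} if $x_S$ is in the support of $\nu_S$ and
\begin{equation}\label{eq:success}
\sum_{j\in J\setminus S}\gamma_j(S,x_S)\ge\frac{|J|}{1024}\ge\frac{\delta_\ell N}{1024}.
\end{equation}
If a step does not succeed, the process stops and fails.

The set $S$ is determined by the tapes revealed earlier, so $x_S$ has distribution $\prod_{j\in S}\mu_j^h$. Each surviving tape $y$ of a player $j\in S$ has $\mu_j^h(y)=p_j^\ell\,\nu_j(y)\ge2^{-b_\ell}\nu_j(y)$. The step therefore succeeds with conditional probability at least
\begin{equation}\label{eq:stepprob}
2^{-m_\ell-9}\cdot2^{-128m_\ell b_\ell}\ \ge\ 2^{-256m_\ell b_\ell}.
\end{equation}

\medskip\noindent\emph{The number of steps.}
For $j\in J\setminus S$, a step multiplies $p_j^\ell$ by at most $1-\gamma_j$, where $\gamma_j=\gamma_j(S,x_S)$. Fix a player $j$, and consider the successful steps at level $\ell$ in which $j\in J\setminus S$. Just before the last of them, $p_j^\ell>2^{-b_\ell}$. Since $1-\gamma\le e^{-\gamma}$, the values $\gamma_j$ in the earlier ones sum to at most $b_\ell$. Including the last, they sum to at most $b_\ell+1\le2b_\ell$. Summing over $j$ and comparing with~\eqref{eq:success}, the number of successful steps at level $\ell$ is at most
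\[
T_\ell=\frac{2b_\ell N}{\delta_\ell N/1024}=2^{15}s\ell^3.
\]
Every attempted step has a positive chance of success, so $T_\ell$ also bounds the number of attempted steps.

We now use $\sum_{\ell\ge1}\ell^32^{-\ell}=26$ and $\sum_{\ell\ge1}\ell^42^{-\ell}=150$, together with~\eqref{eq:params}. The number of revealed players is always at most
\begin{equation}\label{eq:revealed}
\sum_{\ell<L}128\,m_\ell T_\ell\le2^{23}\lambda sN\sum_{\ell\ge1}\ell^32^{-\ell}\le2^{28}\lambda sN\le N/4.
\end{equation}
By~\eqref{eq:stepprob}, all steps succeed with probability at least $2^{-\Lambda}$, where
\[
\Lambda=\sum_{\ell<L}256\,m_\ell b_\ell T_\ell\le2^{25}\lambda s^2N\sum_{\ell\ge1}\ell^42^{-\ell}\le2^{33}\lambda s^2N.
\]

\medskip\noindent\emph{The values after success.}
Suppose that all steps succeed, and reveal the remaining tapes without changing $D$. For each $\ell<L$, fewer than $\delta_\ell N$ players are unfinished at level $\ell$, and $\sum_\ell\delta_\ell\le\pi^2/48<1/4$. By~\eqref{eq:revealed}, at least $N/2$ active players $i$ therefore lie outside $D$ and satisfy $p_i^\ell\le2^{-2s\ell}$ for all $\ell<L$.

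Fix such a player, and let $Y=Y(y)$ be the minimum that appears in~\eqref{eq:value}. If $Y(y)>\theta_\ell$, then $y$ survives at level $\ell$. So $\Pr_{y\sim\mu_i^h}[Y>\theta_\ell]\le2^{-2s\ell}$ for $\ell<L$. Also, $Y\le1\le\theta_L$ and $\theta_{\ell+1}=2^{s\ell}\theta_1$. It follows that
\[
V_i(h,x)=\E[Y]\le\theta_1+\sum_{\ell=1}^{L-1}\theta_{\ell+1}\Pr[Y>\theta_\ell]
\le\theta_1\Big(1+\sum_{\ell\ge1}2^{-s\ell}\Big)\le2\theta_1\le\Big(\frac{4a}{\lambda N}\Big)^{s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:round} with $\lambda=2^{-35}/s^2$. The probability in its conclusion is then at least $2^{-N/4}$. So if all one-round extensions of a history are $a$-vulnerable, the history itself is $(2^{37}s^2a)$-vulnerable. Histories of length $r$ are $2$-vulnerable. By induction, histories of length $1$ are $a$-vulnerable for $a=2(2^{37}s^2)^{r-1}$.

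At the empty history the coalition chooses its tapes, so any positive probability is enough. We can therefore apply Lemma~\ref{lem:round} with the larger value $\lambda=2^{-35}/s$. It gives a tuple $x$ for which at least half of the players satisfy
\[
V_i(\emptyset,x)\le\Big(\frac{2^{37}sa}{n}\Big)^{s}\le\Big(\frac{2^{38r}s^{2r-1}}{n}\Big)^{s}.
\]
Lemma~\ref{lem:values}(b) completes the proof.
\end{proof}

\section{Smaller Coalitions and Shorter Protocols}\label{s:beyond}

So far we have asked for a polynomial guarantee against $n-1$ colluders. This section relaxes each half of that demand in turn.

\subsection{The Case of Many Honest Players}\label{ss:many}

The standard device of merging a group of players into one player extends the lower bound to smaller coalitions.

\begin{corollary}[Impossibility with $k$ Honest Players]\label{cor:many}
Let $1\le k\le n$ and $\alpha>0$. Suppose that an $r$-round protocol elects each honest player with probability at least $\alpha/n$ whenever at least $k$ players are honest. Then
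\[
r\ge\tfrac1{80}\log\big(\alpha\lfloor n/k\rfloor\big).
\]
\end{corollary}

\begin{proof}
Partition the players into $g=\lfloor n/k\rfloor$ groups, each of size at least $k$. Regard each group as one player. Its tape consists of its members' tapes, its message consists of their messages, and it wins when one of them wins. Private messages within a group are part of its local computation and are left out of the history.

This gives an $r$-round protocol for $g$ players. An attack on one of them is a deviation in the original protocol that leaves at least $k$ players honest. So every group has guarantee at least $\alpha k/n\ge\alpha/(2g)$. Theorem~\ref{thm:main} with $s=2$ gives $\alpha/(2g)\le2^{80r-2}/g^2$, and hence $\alpha g\le2^{80r}$.
\end{proof}

In particular, for constant $\alpha$ and $\varepsilon>0$, logarithmically many rounds are still needed when $n^{1-\varepsilon}$ players are honest.

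\subsection{Impossibility with Few Rounds}\label{ss:few}

When $r$ is well below $\log n$, a large value of $s$ shows that the guarantee is far below polynomial.

\begin{corollary}[Rounds versus Fairness]\label{cor:tradeoff}
Let $\beta=n^{1/(2r-1)}$, and suppose that $\beta\ge2^{39}$. In every $r$-round protocol, at least half of the players $i$ satisfy $\val_i\le2^{-r\beta/2^{39}}$.
\end{corollary}

\begin{proof}
Take $s=\beta/2^{39}\ge1$ in Theorem~\ref{thm:main}. Then $2^{38r}s^{2r-1}/n=2^{39-40r}\le2^{-r}$.
\end{proof}

\subsection{Possibility with Delayed Openings}\label{ss:protocol}

The tree in Example~\ref{ex:pairs} achieves a guarantee of about $2^{-rn^{1/r}}$. One might guess that $1/r$ is the right exponent and that $1/(2r-1)$ reflects slack in our proof. The next theorem shows otherwise.

\begin{theorem}[Possibility with Delayed Openings]\label{thm:protocol}
Let $n\ge2$, $r\ge1$, and $b=\lceil n^{1/(2r-1)}\rceil$. There is an $r$-round protocol with ideal commitments that elects each honest player with probability at least $2^{-7rb\log b}$, whatever the other players do.
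\end{theorem}

The idea is to thin the field twice in each round after the first. A player must match a secret key against a coin tossed in the previous round, and must then win its duels. Testing a committed secret against a later coin is in the spirit of the virtual identities of \cite{CCWS,KMSW}.

Form a tree with leaves at level $0$ and the root at level $r$. Nodes at level $1$ have $b$ children, and higher nodes have $b^2$ children. There are $b^{2r-1}\ge n$ leaves, and we place the players at distinct leaves. Each node will have at most one \emph{champion}. The champion of a leaf is the player placed there, if any. The \emph{contenders} at a node are the champions of its children.

Let $w=\lceil5b\log b\rceil$. In the preliminary round, each player $j$ commits separately to the following independent uniform values:
\begin{itemize}
\item a \emph{duel bit} $d^t_{jk}$, for each $t\in[r]$ and each $k\ne j$;
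\item a \emph{key} $y^t_j\in\{0,1\}^w$, for each $2\le t\le r$;
\item a \emph{share} $\sigma^t_{jk}\in\{0,1\}^w$, for each $2\le t\le r$ and each $k\in[n]$.
\end{itemize}
In round $t$, the following happens at each node of level $t$. Let $C$ be its set of contenders.
\begin{enumerate}
\item Each $j\in C$ opens its duel bits $d^t_{jk}$, its key $y^t_j$ (if $t\ge2$), and its shares $\sigma^{t+1}_{jk}$ for the next round (if $t<r$).
\item A contender $j$ \emph{matches} if $t=1$ or $y^t_j=\bigoplus_{k\in C}\sigma^t_{kj}$. These shares were opened in round $t-1$. A contender \emph{qualifies} if it matches and has opened everything required in step~1.
\item For contenders $j<k$, player $j$ beats $k$ if $d^t_{jk}=d^t_{kj}$, and otherwise $k$ beats $j$. A qualified contender who beats all other qualified contenders becomes the champion.
\end{enumerate}
The champion of the root is elected. If there is none, player~1 is elected.

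\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Fix an honest player $i$ and a strategy for the others, and fix the coins of that strategy. The values to which the others commit are then fixed, independently of the values of $i$. A value that was never committed cannot be opened, and we treat it as zero in the analysis. Let $v_t$ be the ancestor of $i$ at level $t$. Let $G_t$ be the event that $i$ is the champion of $v_t$ and, if $t<r$, that fewer than $b$ other contenders at $v_{t+1}$ match. The event $G_0$ always holds, because $v_1$ has only $b$ children.

Let $1\le t\le r$. Condition on everything that $i$ opens before round $t$, and suppose that $G_0,\ldots,G_{t-1}$ hold. This determines the contenders at all nodes of level $t$. It also determines the set $Q$ of other contenders at $v_t$ who match, and $|Q|\le b-1$. The duel bits, key, and shares that $i$ opens in round $t$ are still uniform and independent. So the following three events are independent.
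\begin{enumerate}
\item[(i)] Player $i$ matches. This has probability at least $2^{-w}$.
\item[(ii)] Player $i$ beats every member of $Q$. This has probability at least $2^{-(b-1)}$.
\item[(iii)] If $t<r$: for every set $C\ni i$ consisting of at most one contender from each child of $v_{t+1}$, fewer than $b$ players $j\in C\setminus\{i\}$ satisfy $y^{t+1}_j=\bigoplus_{k\in C}\sigma^{t+1}_{kj}$.
\end{enumerate}
We claim that (iii) has probability at least $1/2$. There are at most $(b^2+1)^{b^2}\le b^{3b^2}$ sets $C$. For a fixed $C$, each of the equations involves a different uniform share $\sigma^{t+1}_{ij}$ of player $i$. So they hold independently, each with probability $2^{-w}$. By a union bound, (iii) fails with probability at most
\[
b^{3b^2}\binom{b^2}{b}2^{-wb}\le b^{3b^2}\cdot b^{b^2}\cdot b^{-5b^2}\le\frac12.
\]

Events (i) and (ii) make $i$ the champion of $v_t$, whichever members of $Q$ choose to open. If $t<r$, the contenders at $v_{t+1}$ then form one of the sets $C$ in~(iii). So the three events together imply $G_t$, and $G_t$ has conditional probability at least $2^{-w-b}$. Finally, $w+b\le7b\log b$ for $b\ge2$. Multiplying over the $r$ rounds gives the theorem.
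\end{proof}

Together, Corollary~\ref{cor:tradeoff} and Theorem~\ref{thm:protocol} show that, for $\beta=n^{1/(2r-1)}\ge2^{39}$, the best guarantee that $r$ rounds can offer to every player lies between $2^{-O(r\beta\log\beta)}$ and $2^{-\Omega(r\beta)}$. We do not know whether the factor $\log\beta$ can be removed.

\end{document}
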